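# Power loss of Sobolev regularity from $H^1\cap L^\infty$ vorticity for the 2D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Yudovich solution whose vorticity starts in $H^1\cap L^\infty$ and, at each positive time, lies outside $H^s$ for some $s<1$ and outside $W^{1,p}$ for some $p<2$. This answers a question of Jeong. For continuous vorticity such a loss is known to be impossible, and we show that every smaller loss occurs.

## 1. Introduction

### 1.1. Main result

Consider the Euler equations on $\mathbb R^2$ or $\mathbb T^2$, in vorticity form:
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \omega(0)=\omega_0 .$$

**Theorem 1.** *For every $\epsilon>0$ there is a mean-zero $\omega_0$, supported in $\{|x|\le\epsilon\}$ and smooth away from the origin, with $\|\omega_0\|_{H^1}+\|\omega_0\|_{L^\infty}\le\epsilon$, whose Yudovich solution has the following property. For every $t>0$ there are $s<1$ and $p<2$ such that*
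$$\omega(t)\notin H^s\qquad\text{and}\qquad\omega(t)\notin W^{1,p}.$$

**Theorem 2.** *Let $\varphi:(0,1)\to[1,\infty)$ satisfy $\log\varphi(r)=o(\log\frac1r)$ as $r\to0$. There is a continuous, compactly supported, mean-zero $\omega_0\in H^1$ such that, for every $t>0$,*
$$\limsup_{h\to0}\frac{\|\omega(t,\cdot+h)-\omega(t)\|_{L^2}}{|h|\,\varphi(|h|)}=\infty .$$

*Remark 1.1.* In Theorem 1 the velocity starts in the critical space $H^2$ and leaves $H^{1+s}$. The exponents can be chosen locally uniformly in $t>0$. We do not determine their optimal dependence on $t$.

### 1.2. Summary

- **A power is lost.** Jo and Kim [JK] bound the $H^1$ norm of the vorticity outside a disc of radius $r$ from below by a power of $\log\frac1r$. Our flows stretch by a factor $r^{-c}$ at a sequence of scales $r\to0$. Whether $H^1\cap L^\infty$ vorticity can lose $W^{1,p}$ regularity was asked in [J, §3.3].
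- **Sharpness.** By [BN, Theorem 3.1], continuous $H^1$ vorticity stays in $H^s\cap W^{1,p}$ for all $s<1$ and $p<2$. Thus Theorem 1 cannot hold for the $C^1\cap H^2$ velocities of [JK]. Theorem 2 shows that, for continuous vorticity, this positive result admits no quantitative improvement.
- **Corners made by the flow.** An $H^1$ function spread over $N$ dyadic scales generates a strain of size at most $\sqrt N$. A power loss requires size $N$, which is the strain of a vortex corner. We use an oscillating strain and exponentially weak vorticity to cut corners out of logarithmic bumps of small $H^1$ norm.
- **Amplification.** These corners strengthen the oscillating strain felt at smaller scales. The stronger strain cuts sharper corners, and we iterate.

### 1.3. Background

Strong ill-posedness in $H^2$ is due to Bourgain and Li [BL1]. Elgindi and Jeong [EJ] gave a shorter proof, and [JY] contains a quantitative version. Ill-posedness in $C^1$ was proved in [BL2, EM], and in $C^1\cap H^2$ in [JK]. More recent results concern logarithmic refinements of $H^2$ [CHR] and $BMO$ vorticity [SK]. None of these gives a loss in the Sobolev exponent.

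In the positive direction, bounded vorticity loses regularity at a limited rate [BC, BN, DMS]. For example, $H^1\cap L^\infty$ vorticity remains in $W^{1,q(t)}$ with $q(t)\to2$ as $t\to0$ [EJ, Lemma 3]. So the exponent in Theorem 1 must depend on $t$. Below the critical regularity, Jeong [J] constructed a loss from $W^{1,p}\cap L^\infty$ with $p<2$. Córdoba, Martínez-Zoroa and Ożański [CMO] constructed one from $H^s$ with $s<1$.

Several ideas used here come from earlier work. The logarithmic strain of a corner is the mechanism of [BC, KS]. Converting deformation into norm growth by a small perturbation, and then patching examples together, is the strategy of [BL1]. Nested layers driven by the strain of larger layers appear in [JY, JK]. Cyclic deformation of such layers is used for the Boussinesq equation in [CLM]. Our weak vorticity acts through the Orr mechanism [O], and its role resembles the Lagrangian control of [GH]. The estimate in §4.3 is a coarse form of the propagation of patch regularity [Ch]. Rotational symmetry is used to cancel strain as in [EJ2].

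Section 2 sets up the tools. Section 3 constructs the weak data. Section 4 proves the key lemma, and Section 5 iterates it.

## 2. Preliminaries

Until §5.3 we work on $\mathbb R^2$ with $0\le t\le1$. We write $\mathbb B_\rho=\{|x|\le\rho\}$ and $\mathsf k(x)=x^\perp/(2\pi|x|^2)$.

### 2.1. Flow map

We use the standard Yudovich theory [Y, MB, MP]. In particular, for uniformly bounded data with a common compact support, the vorticity depends continuously on the datum in $L^2$, locally uniformly in time.

Put $\Omega(d)=d\log(e/d)$ for $d\le1$ and $\Omega(d)=1$ for $d\ge1$. By Osgood's lemma, $d(t)\le\varepsilon+C\int_0^t\Omega(d)$ implies $d\le C\varepsilon^c$ for $\varepsilon\le1$.

**Lemma 2.1.** *Let $\mathsf k$ be any kernel with $|\mathsf k|+|x||\nabla\mathsf k|\le C/|x|$. Let $|f|\le1$ be compactly supported, let $\Phi,\Psi$ preserve area, and put $u_\Phi=\mathsf k*(f\circ\Phi^{-1})$.*

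*(i) If $\|f\|_{L^1}\le C$, $|\Phi-\Psi|\le d$ on $\operatorname{supp}f$, and $|x-x'|\le d$, then $|u_\Phi(x)-u_\Psi(x')|\le C\Omega(d)$.*

*(ii) Suppose both images of $\operatorname{supp}f$ lie in $\{|x_2|\le\rho\}$ and $|\Phi-\Psi|\le\rho$ on $\operatorname{supp}f$. Then $|u_\Phi-u_\Psi|\le C\rho$. Suppose also that $|x-x'|\le d\le\rho$, and that $|\Phi-\Psi|\le d$ at the points of $\operatorname{supp}f$ mapped by $\Psi$ within distance $T$ of $x$, except on a set of measure $\sigma$. Then*
$$|u_\Phi(x)-u_\Psi(x')|\le C_\rho\big(\Omega(d)+\sigma^{1/2}+T^{-1}\big).$$

*Proof.* Integrate $|\mathsf k(x-\Phi(a))-\mathsf k(x'-\Psi(a))|$ in $a$. On the exceptional set, and where $|x-\Phi(a)|$ is less than four times the displacement bound, estimate the two terms separately by $\int_S|\mathsf k|\le C|S|^{1/2}$. Elsewhere use the gradient bound. In a strip, $|x|^{-2}$ is integrable at infinity. ∎

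### 2.2. Blocks

A *strain* is a continuous path of matrices $B=\begin{pmatrix}b&\beta\\ \beta&-b\end{pmatrix}$, which we identify with $b+i\beta$. A *block over $B$* is a smooth compactly supported solution of
$$\partial_t\omega+(Bx+\mathsf k*\omega)\cdot\nabla\omega=0,\tag{2.1}$$
together with a fluid particle $p(t)\notin\operatorname{supp}\omega(t)$, called the *mark*.

The *output* of the block is the strain $B+\nabla\mathsf k*\omega(t,p(t))$. Its *amplitude* is $\|\omega_0\|_\infty$, always at most $1$, and its *cost* is $\|\nabla\omega_0\|_2^2$. All three are invariant under translations and dilations. The block has *depth* $N\ge1$ if $|B|\le N$ and, after a translation and dilation,
$$p(0)=0,\qquad\operatorname{supp}\omega_0\subset\{e^{-N}\le|x|\le1\},\qquad|\nabla\omega_0|\le e^N .$$
The usual logarithmic estimate and Gronwall's lemma show that the flow is then bi-Lipschitz with constant $e^{CN}$. If the amplitude is at most $A$, where $A\ge e^{-N}$, they also give
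$$\|\nabla\mathsf k*\omega\|_\infty\le CAN.\tag{2.2}$$

**Lemma 2.2 (gluing).** *Let $\omega^1$ be a block over $B$, and let $\omega^2$ be a block over its output, both normalized and of depth $N$. For $r=e^{-C'N}$ with $C'$ large, the datum $\omega_0^1+\omega_0^2(\cdot/r)$ gives a block over $B$ of depth $CN$. Its output and its rescaled inner trajectories, measured from the mark, are within $e^{-N}$ of those of $\omega^2$.*

*Consequently, if a construction uses $n\ge2$ successive blocks of depth $N$ and tolerates an error $2e^{-N}$ in each output, it is realized by one block of depth $n^CN$. Costs add, and the amplitude is the largest of the amplitudes.*

*Proof.* Measure positions from the mark. The inner piece generates a velocity $O(r)$. By Lemma 2.1(i) and Osgood's lemma, the outer trajectories change by at most $e^{CN}r^c$.

The outer velocity is harmonic in $\mathbb B_{e^{-CN}}$. After rescaling, it therefore differs on $\mathbb B_{e^{CN}}$ from the linear field $(\nabla\mathsf k*\omega^1)(p)\,x$ by at most $e^{CN}r^c$. The same argument bounds the change in the inner trajectories, and hence in the output, by $e^{CN}r^{c^2}$.

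For $n$ blocks, glue the first half, run the second half from the actual output, and glue the two results. The recursion has $\lceil\log_2n\rceil$ levels. ∎

### 2.3. Moving frames

Let $|B|\le N$, $\dot P=BP$ and $P(0)=I$. A *frame* is a matrix $F\in SL_2(\mathbb R)$ with $\|F\|\le2$. Write the original, or *physical*, position as $P(t)Fy$. In the coordinates $y$, equation (2.1) says that $\omega$ is transported by $v=\mathsf k_z*\omega$, where
$$\mathsf k_z(y)=\frac1{2\pi}\nabla^\perp\log|y_1+zy_2|=\frac1{2\pi}\operatorname{Re}\frac{(-z,1)}{y_1+zy_2},\qquad z(t)=\frac{PFe_2}{PFe_1}.\tag{2.3}$$
The last quotient is one of complex numbers, and $\operatorname{Im}z=|PFe_1|^{-2}$. If $E(t)$ is the derivative of the flow at the mark in the frame $I$, then the output has fundamental matrix $PE$.

Each of the following facts has a mirror version, obtained by exchanging the coordinates and replacing $z$ by $1/\bar z$.

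**(a) Strips.** Let $|\omega|\le A$ be supported in $\mathbb B_{e^{CN}}$ and in a horizontal strip of height $\rho\ge1$. Integrating first in $y_1$ gives $|v_2|\le CAN\rho$ and $|v_1|\le CAN\rho|z|$. Together with the mirror version, this gives $|v|\le CAN\rho$ when the support lies in $\mathbb B_\rho$.

**(b) Hölder bounds.** For $f$ supported in $\mathbb B_\rho$, uniformly in $z$,
$$\|\mathsf k_z*f\|_{C^{l,1/2}}\le C_{\rho,l}\|f\|_{C^{l,1/2}}.$$
Indeed, for $|z|\le1$ the $y_1$ integral is the Cauchy integral of $f(\cdot,y_2)$ at $x_1+z(x_2-y_2)$. It is bounded and $C^{1/2}$ in each half-plane by the Plemelj–Privalov theorem. When $x_2$ moves to $x_2'$, only the values of $y_2$ between them cross the real axis. The first component has an extra factor $|z|$.

The same bound holds for the limit $\mathsf k_0*f=\big(0,\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{f(y)\,dy}{x_1-y_1}\big)$. Moreover, $\|(\mathsf k_z-\mathsf k_0)*f\|_{C^2(\mathbb B_\rho)}\le C_\rho|z|\|f\|_{C^4}$.

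**(c) Scaled coordinates.** Call $z$ *upright* if $|\arg z-\frac\pi2|\le\frac12$. In that case the *scaled* coordinates $(y_1/|z|,y_2)$ differ from physical ones by a similarity and a linear map of bounded distortion. Lemma 2.1 applies in these coordinates. Put $|y|_z=|y_1|/|z|+|y_2|$.

**(d) Removing a shear.** Suppose $z$ is upright, $|z|\le1$, and $|z|\|G_t\|_{C^4}\le c$. If $\omega$ is transported by $\mathsf k_z*\omega+(0,\partial_tG_t(x_1))$, then $\tilde\omega(x)=\omega(x_1,x_2+G_t(x_1))$ is transported by $\mathsf k_z*\tilde\omega+\mathcal T\tilde\omega$. Here $\mathcal T$ has kernel
$$\frac1{2\pi}\nabla_x^\perp\log\Big|1+z\frac{G_t(x_1)-G_t(y_1)}{x_1-y_1+z(x_2-y_2)}\Big|.$$
On $\mathbb B_\rho$, $\rho\ge1$, this kernel and its first two derivatives under $\nabla_x+\nabla_y$ are bounded by
$$\frac{C\rho|z|\|G_t\|_{C^4}}{|x_1-y_1+z(x_2-y_2)|}.$$
Thus $\mathcal T$ has norm at most $CN\rho^2|z|\|G_t\|_{C^4}$ on $C^0$ and $C^2$, and hence on $C^{1,1/2}$. At horizontal distance at least $d\in(0,1]$ from the support, $|\nabla\mathcal T\tilde\omega|$ obeys the same bound times $d^{-2}\|\tilde\omega\|_\infty$. Removing the shear changes physical distances by a bounded factor.

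**(e) Cones.** Suppose that on $[\tau,\tau']$ the parameter $z$ is upright, $\log|z|$ decreases at rate at least $\Lambda$, and the scaled velocity gradient is at most $\lambda\le c\Lambda$. In scaled coordinates, the horizontal cone of slope $\nu=C\lambda/\Lambda$ is forward invariant, and the vertical one is backward invariant.

Let $Q$ be a particle's first coordinate at time $\tau'$, and let $Q'$ be its second coordinate at time $\tau$. Following tangent vectors in these cones gives, at all intermediate times,
$$\partial_1Q=e^{O(\lambda)},\quad|\partial_2Q|\le\nu|z|\,\partial_1Q,\qquad\partial_2Q'=e^{O(\lambda)},\quad|z||\partial_1Q'|\le\nu\,\partial_2Q'.$$
If $\log|z|$ increases instead, exchange $\tau$ and $\tau'$.

### 2.4. Zigzags

Let $m$ be a large odd integer, and let
$$K\ge m^{10},\qquad L=C_*K,\qquad L\le N\le e^K.$$
The symbol $\mathcal R$ denotes $e^{CK}$, where $C$ may change from line to line. A quantity is *negligible* if it is at most $e^{-cL}$. In these two conventions $C$ and $c$ do not depend on $C_*$. Only finitely many such constants occur. We fix $C_*$ after them, so that $\mathcal R$ times a negligible quantity is negligible.

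Put $s_0=0$, $s_k=1/(m+1-k)$ for $1\le k\le m$, and $\sigma_k=(-1)^{k-1}$. *Leg $k$* is the interval $[s_{k-1},s_k]$.

Let $f_k$ be the line for which $P(s_k)f_k$ is vertical when $k$ is odd and horizontal when $k$ is even. We also write $f_k$ for a unit vector on this line. Define a continuous function $D$ by $D(0)=0$ and
$$\dot D=\sigma_k\tfrac{d}{dt}\log|Pf_{k-1}|\quad\text{on leg }k.$$

Fix a small absolute constant $\eta_0$, and let $\mathcal C_\eta=\{\zeta\in\mathbb C:|\arg\zeta|\le\eta\}$. A strain is *admissible*, with parameter $\eta\le2\eta_0$, if $\sigma_kB$ is within distance $\eta$ of $\mathcal C_\eta$ on leg $k$, and $\sigma_kD(s_k)>0$, for every $k\ge1$. Choose a zero $t_k$ of $D$ in leg $k$, with $t_1=0$. *Excursion $k$* is $[t_k,t_{k+1}]$, or $[t_m,1]$ when $k=m$.

The angle of a vector transported by $B$ satisfies
$$\dot\theta=|B|\sin(\arg B-2\theta).\tag{2.4}$$
Hence on leg $k$ the lines $Pf_{k-1}$ and $Pf_k$ stay within $C\eta$ of the two axes, and $\sigma_k\dot D=(1+O(\eta))|B|+O(\eta)$.

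Now follow the axis $P(s_k)f_k$ from $s_k$ into either adjacent leg, under two admissible strains $B$ and $B'$. In the direction of travel,
$$\tfrac d{dt}|\theta-\theta'|\le(C-c|B|)|\theta-\theta'|+|B-B'|.$$
This bounds both $|\theta-\theta'|$ and $\int|B||\theta-\theta'|$. Therefore
$$\text{the angles and logarithmic lengths differ by at most }C\textstyle\int|B-B'|.\tag{2.5}$$
In particular $|D-D'|\le C\int_0^t|B-B'|$. On a subinterval $I$ of a leg, the increments of $D$ and $D'$ differ by at most $C+C\int_I|B-B'|$.

A *zigzag* is an admissible strain whose lines $f_k$ lie within $\eta_0$ of the corresponding axes and make mutual angles at least $e^{-K}$. Since $\det P=1$, induction on $k$ gives
$$|Pf_{k-1}|=e^{\sigma_kD+O(m)},\qquad|Pf_k|=e^{-\sigma_kD+O(m)}\quad\text{on leg }k.\tag{2.6}$$
This uses only that $f_0,\dots,f_k$ are close to the axes.

The *frame of leg $k$* has $f_{k-1}$ and $f_k$ as its coordinate lines, with the odd one vertical. In this frame, on leg $k$, the parameter $z$ is upright and
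$$\log|z|=-2D+c_k+O(1),\quad|c_k|\le Cm,\qquad\tfrac d{dt}\log|z|=-2\sigma_k(1+O(\eta))|B|+O(\eta).$$
Finally, $|Py|\ge|y\times f_k|/|Pf_k|$. So on excursion $k$, in any frame,
$$|\nabla\mathsf k_z(y)|\le e^{Cm}|y\times f_k|^{-2}.\tag{2.7}$$

## 3. Weak data

The first lemma shows that exponentially weak vorticity can perform a prescribed shear during a chosen excursion.

**Lemma 3.1 (shears).** *Let $B$ be admissible, with $|B|\le N$ and $\|P(t_j)\|\le\mathcal R$ for all $j$. Choose at most three indices $k$ for which $|D(s_k)|\ge L$ and $f_k$ makes an angle at least $1/\mathcal R$ with every other line. For each such $k$, let $g_k$ be a function on $[-\mathcal R,\mathcal R]$ with $\|g_k\|_{C^8}\le\mathcal R$.*

*There is a smooth $\zeta_0$, linear in the $g_k$ and supported in $\{e^L\le|y|\le e^{CN}\}$, with negligible $C^1$ norm and cost, that has the following property. Let $\omega_0$ be smooth and supported in $\mathbb B_{\mathcal R}$, with $N\|\omega_0\|_\infty\le K$. Let $\omega+\zeta$ be the solution with datum $\omega_0+\zeta_0$. Then particles starting in $\mathbb B_{\mathcal R}$ move with velocity*
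$$\mathsf k_z*\omega+\sum_k\phi_k(t,y\times f_k)f_k+e.\tag{3.1}$$
*Here $e$ is divergence free and negligible in $C^2(\mathbb R^2)$. The function $\phi_k$ vanishes outside the set $I_k$ of times in excursion $k$ with $|D|\ge L/2$. It satisfies $\int\phi_k\,dt=g_k$ and $\|\phi_k\|_{C^5}\le\mathcal R$, and this last bound depends only on the bounds for $g_k$. The physical velocity gradient generated by $\zeta$ at these particles is negligible.*

*Proof.* Fix $k$ and take an orthonormal frame with $f_k$ vertical. On excursion $k$, both $|z|$ and $\operatorname{Im}z$ are within a factor $\mathcal R$ of $e^{-2|D|}$. On another excursion $j$, the bound $|Pf_k|\ge|f_k\times f_j|/|Pf_j|$ gives $|z|\ge1/\mathcal R$.

Put $\varepsilon=e^{-L/100}$ and $Y=\varepsilon^2e^{2|D(s_k)|}$. Below its support, a vorticity $\varrho(y_1)\chi(y_2)$ generates the velocity $\operatorname{Re}[(-z,1)\mathcal F(x_1+zx_2)]$, where
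$$\mathcal F(w)=\frac i{2\pi}\int_0^\infty e^{-i\xi w}\,\hat\varrho(-\xi)\int\chi(y_2)e^{i\xi zy_2}\,dy_2\,d\xi .$$
For $\chi=Y^{-1}e^{-y_2/Y}\mathbf 1_{y_2>0}$ the inner integral is $(1-i\xi zY)^{-1}$. This has positive real part. It is close to $1$ when $\xi\le2/\varepsilon$ and $|t-s_k|\le1/N$. Hence
$$\mathfrak m(\xi)=\int_{I_k}\frac{dt}{1-i\xi zY}\quad\text{satisfies}\quad|\mathfrak m|\ge\frac1{2N},\quad|\xi\mathfrak m'|\le2\qquad(0\le\xi\le2/\varepsilon).$$

Extend $g_k$ to a compactly supported function of mean zero. Define a real function $\varrho$ by $\hat\varrho(-\xi)=-2i\hat g_k(-\xi)/\mathfrak m(\xi)$ for $\xi>0$, with a smooth cutoff at frequency $1/\varepsilon$. Since $\hat g_k(0)=0$, we have $\|\varrho\|_{H^8}+\|y_1\varrho\|_{H^7}\le\mathcal R$.

Truncate $\varrho$ smoothly to $|y_1|\le1/\varepsilon$, and truncate $\chi$ smoothly to $[\varepsilon Y,Y/\varepsilon]$. These changes are at most $\mathcal R\varepsilon$ in $H^7$ and in $L^1$, respectively. The product is the $k$-th piece of $\zeta_0$. Its $C^1$ norm and cost are at most $\mathcal R/Y$, and its $L^1$ norm is at most $\mathcal R$.

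First suppose that this piece does not move. On $I_k$ we have $|z|\le\mathcal Re^{-L}$. Its velocity on $\mathbb B_{\mathcal R}$ is then $(0,\operatorname{Re}\mathcal F(x_1))$ up to a negligible $C^2$ error. The time integral of $\operatorname{Re}\mathcal F$ is $g_k$ up to a negligible $C^5$ error, which we transfer to $e$. Outside $I_k$ we have $|z|\ge e^{-L}/\mathcal R$, so for $x\in\mathbb B_{\mathcal R}$ and $y$ in the piece,
$$|\nabla^a\mathsf k_z(x-y)|\le C\Big(\frac{1+|z|}{|z|\varepsilon Y}\Big)^{a+1}\le e^{-0.9L},\qquad a\le2.\tag{3.2}$$

Now assume, for a continuity argument, that each piece moves by at most $e^{-L/2}$ horizontally and $e^{L/10}$ vertically, in its own frame. Then (3.2) persists. On $I_k$, the denominator $x_1-y_1+z(x_2-y_2)$ has modulus at least $\varepsilon^3/\mathcal R$ and changes by at most $2e^{-L/2}$. The resulting $C^2$ error is at most $\mathcal R\varepsilon^{-12}e^{-L/2}$, which is negligible.

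This proves (3.1) on any disc $\mathbb B_{\mathcal R}$. By (a), the particles in question stay in such a disc. We extend $e$ to the plane by cutting off its stream function.

To close the continuity argument, we estimate the velocity acting on piece $k$.

- The velocity generated by $\omega$ is at most $\mathcal Re^{-0.9L}$ outside $I_k$, by (3.2). On $I_k$ its components are at most $\mathcal Re^{-L}$ and $\mathcal R$, by (a).
- The components generated by the piece itself are at most $\mathcal R/(\varepsilon Y)$ and $\mathcal R/\varepsilon$, by (a) and its mirror version.
- For another piece $k'$, use its frame and its parameter $Y'$. Outside $I_{k'}$, its velocity is everywhere at most $(1+|z|^{-1})\mathcal R/(\varepsilon Y')\le e^{-0.9L}$. On $I_{k'}$ we have $|\mathsf k_z(y)|\le\mathcal R/|y_1|$, and the two pieces are at horizontal distance at least $\varepsilon Y/\mathcal R$.

These bounds improve the assumption. The last assertion follows from the negligible amplitude of $\zeta$, since the Biot–Savart integral extends over only $CN$ dyadic scales. ∎

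Linear shears let us restore the lines of a zigzag after they have been disturbed.

**Lemma 3.2 (realignment).** *Let $f_j^0$ be the lines of a zigzag. Let $B$ be admissible, with $|B|\le N$ and $\|P(t_j)\|\le\mathcal R$ for all $j$. Suppose that, for some $k_0$:*

- *$f_j$ is within $e^{-4K}$ of $f^0_j$ for $j\le k_0$;*
- *the lines $f_j$ with $j\ge k_0$ make mutual angles at least $1/\mathcal R$;*
- *$|D(s_j)|\ge5L/4$ for $j\ge k_0$.*

*Then $m-k_0$ successive blocks of depth $CN$ bring every line within $e^{-3K}$ of $f_j^0$. Their amplitudes, costs and effects on $B$ are negligible.*

*Proof.* For $k=k_0,\dots,m-1$ in turn, apply Lemma 3.1 with $\omega_0=0$, with the mark at the origin, and with $g_k$ linear. Up to negligible errors, $E$ is the identity before $I_k$, a shear along $f_k$ during it, and a prescribed constant shear afterwards. Thus $f_0,\dots,f_k$ are preserved. A shear of size at most $\mathcal R$ sends $f_{k+1}$ to $f^0_{k+1}$.

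We check that the constants do not grow with $k$. Let $P_k$ be the fundamental matrix before step $k$. By (2.6), $\|P_k(t_j)\|\le e^{Cm}$ for $j\le k$. Inductively, for $t\ge t_k$,
$$P_k(t)=P(t)(I+\text{negligible})E_k,\qquad E_k=P(t_k)^{-1}P_k(t_k).$$
The bound $\|E_k\|\le\mathcal Re^{Cm}$ is uniform in $k$, and the errors accumulate additively. So the bounds on all $P_k(t_j)$, and on the angles between $f_k$ and the later lines, are uniform. The earlier lines are separated from $f_k$ because they have already been realigned. ∎

The iteration starts from a zigzag of very large depth.

**Lemma 3.3 (the first zigzag).** *Let $D_*$ be smooth, with $D_*(0)=0$ and $\|D_*\|_{C^2}\le K^2$. Suppose that $\sigma_kD_*$ is nondecreasing on leg $k$ and $\sigma_kD_*(s_k)=2L$. There is a block over $0$, of depth $\exp(K^6)$ and with amplitude and cost at most $1/m$, whose output $B$ satisfies $|B-D_*'|\le1/m$. Its lines lie within $\eta_0/2$ of the axes and make mutual angles at least $2e^{-K}$.*

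*Proof.* Put $T=K^5$. Take $\vartheta\in C_c^\infty(1,2)$ with $\int\vartheta(s)\,ds/s=\pi$. For a smooth $\kappa$ supported in $[-4T,4T]$ with $\|\kappa\|_{C^1}\le CT$, consider the datum
$$a\,\operatorname{sgn}(y_1y_2)\,\vartheta(|y_1y_2|)\,\kappa\big(\tfrac12\log|y_2/y_1|\big).$$
Over a real strain with $|B|\le2T$, its trajectories differ from the linear ones by at most $ae^{CT}$. By odd symmetry the output is real. With $D=\int_0^tB$, it equals
$$B+\frac1\pi\int\frac{x_1x_2}{|x|^4}\,\omega\,dx=B+a\int\kappa(D+u)\operatorname{sech}^2(2u)\,du+O(a^2e^{CT}).$$

Take an integer $1/a\approx e^{C'T}$ with $C'$ large. Use three groups of $1/a$ blocks each.

1. Take $\kappa=T$ on $[-3T,3T]$. This adds $T$ to the strain.
2. Take $\kappa(u)=D_*'(u/T)$, smoothly extended. Throughout this group $D=Tt+O(K^2)$, so the group adds $D_*'(t)+O(1/K)$.
3. Take $\kappa=-T$ on $[-3T,3T]$. This subtracts $T$.

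The other errors, the amplitude and the total cost are exponentially small. Gluing preserves the symmetry and gives depth $e^{CT}$.

The lines now coincide with the axes, and $z=ie^{-2D}$. To separate them, put $\varsigma=e^{-4L}/100$ and add one more block. It consists of a positive bump of height $\varsigma e^{-K/2}$ on $[-\varsigma,\varsigma]\times[1,2]$, together with its odd reflection in the diagonal. The cost is $O(\varsigma)$. By (a), all particles move by much less than $\varsigma$.

By (2.3), the first bump contributes to $\partial_1v_2(p)$ a positive term comparable to $e^{-K/2}\varsigma^2/|z|^2$. Its contributions to the other entries, and to the output, are $O(\varsigma)$. The integral of this term over an odd excursion lies between $ce^{-K/2}/K^2$ and $Ce^{-K/2}$.

For even $k$, the new line $f_k$ has slope $-E_{21}(s_k)/E_{22}(s_k)$. Also $\frac d{dt}(E_{21}/E_{22})=\partial_1v_2(p)/E_{22}^2$. These slopes are therefore small and monotone, with the required gaps. The second bump does the same for odd $k$. ∎

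## 4. Key lemma

Fix $M\ge1$. In this section $m$ is large in terms of $M$. The notation $o(1)$ refers to $m\to\infty$, uniformly in all parameters other than $M$.

**Lemma 4.1 (acceleration).** *Let $B$ be a zigzag with parameter $\eta\le\eta_0$ and $|B|\le N$. Let $3\le i\le m$ and $m\le\Lambda\le K$. Assume:*

1. *$|D(s_k)|\ge3L/2$ for $k\ge i-2$;*
2. *$|B|\ge\Lambda$ wherever $|D|\le L/2$ on legs $i-1$ and $i$;*
3. *the set $\{t\le s_{i-1}:|D(t)|\le m^2\}$ has measure at most $1/m$.*

*Let $t_*$ be a time in leg $i$ with $|\sigma_iD(t_*)+100K|\le K$. Let $W\le K/10$ and $\sqrt K\le AN\le c\min(W,\Lambda)$.*

*Then there are at most $m-i+2$ successive blocks over $B$, of amplitude at most $A$, depth $CN$ and total cost at most $A^2/M+e^{-3K}$, whose final output is*
$$B'=B+\sigma_iA\,\big(4W-2|D-D(t_*)|\big)_+\,\Sigma(t)\,\mathbf 1_{\text{leg }i}+\mathcal E.\tag{4.1}$$
*Here $\Sigma\in\mathcal C_\eta$ and $c\le|\Sigma|\le C$. The error satisfies $|\mathcal E|\le CA^2NK/\Lambda$ where $|D|\le L/4$ on leg $i$, and $|\mathcal E|\le e^{-3K}$ elsewhere. The lines of $B'$ are within $e^{-3K}$ of those of $B$.*

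We start with a logarithmic bump and apply three shears. The first cuts a strip out of its flat top. The second cuts a short piece out of the strip and lays it along the stable curve of the mark. This piece acts as a corner. The third shear switches the corner off.

### 4.1. Choice of initial data

By reflection in the diagonal, we may argue as if $i$ were odd. Let $0\le\mathfrak b\le1$ be a smooth function supported in $\mathbb B_1$, equal to $1$ near the origin, with $\|\nabla\mathfrak b\|_2^2\le1/M$. A smoothed truncated logarithm has these properties.

The datum is $A\mathfrak b+\zeta_0$, where $\zeta_0$ comes from Lemma 3.1 for $k=i-2,i-1,i$. We write $\omega$ for the transport of $A\mathfrak b$, and we use the field (3.1) on the whole plane. Let $\lambda=CAN$ dominate the bounds in (2.2) and (a). Put
$$X=e^{10K},\quad\delta=e^{-190K},\quad H_1=e^{20K},\quad H_2=e^{120K},\quad\gamma=e^{200K}.$$

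The functions $g_{i-2}$ and $g_{i-1}$ are chosen below. The latter will have $C^{1/2}$ seminorm at most $H_2/50$ on $|x_2|\le e^K/10$. In the frame of leg $i$, we take $g_i(x_1)=\gamma x_1$ on $|x_1|\le e^{130K}$.

Let $Z=e^{CK}\ge e^{1000K}$. Define times $\tau_0<\tau_1<\tau_2$ in leg $i-1$ by $|z|=Z^{-1},e^{10K},Z$. Define times $\tau_3<\tau_4$ in leg $i$ by $|z|=Z,\gamma^{-1}$. All five times lie where $|D|\le L/4$.

We use the frame of leg $i-1$ until $\tau_1$, and the frame of leg $i$ afterwards. They differ by a horizontal shear of slope $O(\eta_0)$. The bounds on the first two shears will not depend on $Z$. We can therefore choose $Z$ so that removing them by (d), before $\tau_0$ and during $[\tau_2,\tau_3]$, causes errors below $e^{-1000K}$.

**The bump stays smooth until $\tau_0$.** Let $\bar\omega$ have datum $A\mathfrak b$ and evolve, on excursion $k$, with the limiting kernel $\mathsf k_0$ in an orthonormal frame where $f_k$ is vertical. Its velocity is then a shear along $f_k$. This shear preserves the line integrals that generate it, so it is constant in time.

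By (b) and the transport estimate, $\bar\omega$ is bounded in $C^{12,1/2}$ up to a time $t_M>0$ depending only on $M$. At most $C/t_M$ excursions follow. Hence its $C^{12}$ norm, its support and its Lipschitz distortion are bounded by $C_M$ at all times.

Let $\tilde\omega$ be $\omega$ with the first shear removed, and let $d(t)=\|\tilde\omega-\bar\omega\|_{C^{1,1/2}}$. By (b), (d) and (2.6), as long as the supports stay bounded,
$$\dot d\le C_M\big(d+d^2+o(1)+\mathbf 1_{\{|D|\le m^2\}}\big).$$
Assumption 3 gives $d=o(1)$ on $[0,\tau_0]$, and the two flows differ by $o(1)$. After a translation, both $\tilde\omega(\tau_0)$ and $\bar\omega(\tau_0)$ equal $A$ on $\mathbb B_{3w}$ and vanish outside $\mathbb B_{G/3}$. The constants $w,G>0$ depend only on $M$.

### 4.2. The first cut

Take a cutoff $0\le\chi\le1$, varying on scale $\delta$, with $\chi=0$ on $[\delta,w-\delta]$ and $\chi=1$ outside $(0,w)$. Define
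$$\omega^\sharp(a)=\bar\omega(\tau_0,a_1,a_2+G\chi(a_1)),\qquad U=(\mathsf k_z*\omega^\sharp)_2,\qquad\mathfrak g_t(a_1)=\int_t^{\tau_1}U(t',a_1,0)\,dt'.$$
Choose $g_{i-2}=-G\chi-\mathfrak g_{\tau_0}$ on $[-G,G]$, and $g_{i-2}=X$ on $[-2X,-X/2]$. By (b), this is possible with $C^8$ norm $\mathcal R$. The term $\mathfrak g$ compensates in advance for the vertical motion induced by the cut bump.

Label a particle by $a$ if its position at $\tau_0$ is $(a_1,a_2-\mathfrak g_{\tau_0}(a_1))$. Its vorticity is $\tilde\omega(\tau_0,a_1,a_2+G\chi(a_1))$. Write its position on $[\tau_0,\tau_1]$ as
$$\Phi(t,a)=\big(\Phi_1,\ \xi(t,a)-\mathfrak g_t(a_1)\big),\qquad\xi(\tau_0,a)=a_2 .$$

Compare with the uncut bump, using (b) and the first bound of Lemma 2.1(ii) in scaled coordinates. This gives $|U|\le C_M$. It also bounds the scaled velocity linearly in the vertical extent of the support and in $\sup|\Phi_1-a_1|/|z|$. Since $\log|z|$ increases at rate at least $\Lambda$, Gronwall's lemma yields
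$$|v|_z\le C_M,\qquad|\Phi_1-a_1|\le C_M|z|/\Lambda.\tag{4.2}$$
The same comparison shows that replacing $\tilde\omega$ by $\bar\omega$ changes the scaled velocity by $o(1)$. Moreover, $U$ has modulus of continuity $C_M\Omega$ in scaled coordinates.

Put $d(a_1)=\delta+\operatorname{dist}(a_1,\{0,w\})$ and
$$\mathfrak e(t)=\sup\{|\xi(t,a)-a_2|:\ |a|_\infty\le2G,\ d(a_1)\ge|z(t)|/\sqrt\Lambda\},$$
with $\sup\emptyset=0$. The excluded labels have scaled area $O(\Lambda^{-1/2})$. If $|a_1-b_1|\le\sqrt\Lambda|z(t)|$, the growth of $|z|$ gives
$$|\mathfrak g_t(a_1)-\mathfrak g_t(b_1)|\le C_M\frac{\log\Lambda}\Lambda.$$
Apply Lemma 2.1(ii) to $\Phi$ and the translation by $(0,-\mathfrak g_t(a_1))$. For every label $a$ we obtain
$$\dot\xi=U(t,a_1,\xi)-U(t,a_1,0)+O_M(\Omega(\mathfrak e(t)))+o(1).\tag{4.3}$$

Suppose $d(a_1)\ge\Lambda|z|$. Within scaled distance $\Lambda/2$ of the line $x_1=a_1$, the scaled horizontal derivative of $\omega^\sharp$ is at most $C_M/\Lambda$. Using $\partial_2v_2=-\partial_1v_1$ and splitting the integral at that distance gives $|\partial_2U|\le C_M\log\Lambda/\Lambda$ on this line.

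For a given label, the remaining range $|z|/\sqrt\Lambda\le d(a_1)\le\Lambda|z|$ lasts a time $O(\log\Lambda/\Lambda)$. Therefore $\mathfrak e(t)\le o(1)+C_M\int\Omega(\mathfrak e)$, and $\mathfrak e=o(1)$.

Now (4.3) gives $|\dot\xi|\le C_M\Omega(|\xi|)+o(1)$ for every particle. Apply Osgood's lemma backwards from $\tau_1$, where $\xi=x_2$. There is $r=r(M)>0$ such that all particles with $|x_2|\le r$ at time $\tau_1$ have $|a_2|\le w$. For these particles,
$$\omega=A\ \text{ if }\ \delta\le a_1\le w-\delta,\qquad\omega=0\ \text{ if }\ a_1\notin(0,w).\tag{4.4}$$

By (e), on $[\tau_1,\tau_2]$ the label $a_1$ also satisfies
$$\partial_1a_1=e^{O(\lambda)},\qquad|\partial_2a_1|\le|z|\,\partial_1a_1.\tag{4.5}$$
By (4.2) and the mirror version of (a), horizontal displacements during $[\tau_0,\tau_3]$ are at most $e^K$, apart from the second shear.

### 4.3. Regularity of the edges

Let $S_0$ be the set of particles with $|a|_\infty\le2G$. Let $S_1$ and $S_2$ be its subsets with $a_1\in[0,\delta]$ and $a_1\in[w-\delta,w]$. We consider two periods.

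- The first is $[\tau_1,\tau_3]$, with the second shear removed. Put $H=H_1$ and
$$\mu(t,y)=e^{3K+C_0\lambda t}\min(1,\delta+4|y|/r).$$
- The second runs from $\tau_3$ until $|z|=H_2e^{-K}$, with the shear restored. Put $H=H_2$, and replace $\mu$ by $10\mu+H^2/|z|$.

Here $C_0$ is a large absolute constant, and $C_0\lambda\le K/2$. In both periods $|\partial_y\mu|\le e^{5K}$. Put $\bar\mu(t)=\sup_y\mu(t,y)$.

**Claim.** *For $x,x'\in S_l$,*
$$|x_1-x_1'|\le\max\big(H|x_2-x_2'|^{1/2},\ \mu_l\big),\qquad\mu_0=\bar\mu(t),\quad\mu_1=\mu_2=\mu(t,x_2).\tag{4.6}$$

We use a continuity argument. Assuming (4.6) up to the present time, we derive three estimates and then improve it.

*Horizontal profiles.* For all heights $y,y'$,
$$\int|\omega(y_1,y)-\omega(y_1,y')|\,dy_1\le CA\big(H|y-y'|^{1/2}+\mu(t,y)\big).\tag{4.7}$$
The bound for $S_0$ shows that every horizontal line carries mass at most $A\bar\mu$. This proves (4.7) if $|y|\ge r/4$, if $|y-y'|\ge r/4$, or if $H^2/|z|\ge e^{4K}$ in the second period. It also gives $|v_2|\le C\lambda\bar\mu/|z|$.

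In the remaining case, both lines therefore consist of particles satisfying (4.4). Along each line, the continuous function $a_1$ runs from $-\infty$ to $+\infty$. Outside the convex hulls of the intersections with $S_1$ and $S_2$, the vorticity equals $A$ between these hulls and $0$ elsewhere. Now (4.7) follows from (4.6) with $l=1,2$.

*Velocity differences.* Write
$$v=\operatorname{Re}[(-1,1/z)\mathcal F],\qquad\mathcal F=\frac1{2\pi}\kappa*\omega,\qquad\kappa(y)=\frac1{y_2+y_1/z}.$$
If $|x-x'|_z\le h\le e^{5K}$, then
$$|\mathcal F(x)-\mathcal F(x')|\le CA\big(Hh^{1/2}+|x_1-x_1'|\big)+C\lambda\mu(t,x_2).\tag{4.8}$$
To see this, let $f=\omega(\cdot,x_2)$ and $f'=\omega(\cdot,x_2')$, regarded as functions independent of height. With the $y_2$ integral taken symmetrically, $\kappa*f$ is a constant multiple of $\int\operatorname{sgn}(x_1-y_1)f(y_1)\,dy_1$. It contributes $CA|x_1-x_1'|$.

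For $\omega-f$ on $|y_2-x_2|\ge2h$, use (4.7) and
$$|\kappa(x-y)-\kappa(x'-y)|\le Ch|y_2-x_2|^{-2}.$$
On $|y_2-x_2|<2h$, estimate the values at $x$ and $x'$ separately. At $x$, the Hölder term in (4.7) is integrable against $|y_2-x_2|^{-1}$. The term $\mu$ produces a logarithm of size at most $CN$, since the strip $|y_2-x_2|\le\mu/|z|$ can be treated using $|\omega|\le A$.

At $x'$, write $\omega-f=(\omega-f')+(f'-f)$. The first term is handled as before. For the second, use
$$\Big|\int_{|y_2-x_2|<2h}\kappa(x'-y)\,dy_2\Big|\le C.$$
This proves (4.8). The Hölder term carries no logarithm, which is what will make the fixed point in §4.4 possible.

*Pairs of particles.* Let $[t',t]$ lie in one period, with $|z|h^{1/2}\ge H/4$ throughout. Suppose two particles satisfy, at time $t$,
$$|x_2-x_2'|\le h,\qquad|x_1-x_1'|\le Hh^{1/2},\qquad\mu(t,x_2)\le Hh^{1/2}.$$
Then, over $[t',t]$,
$$x_1-x_1'\text{ changes by at most }10^{-3}Hh^{1/2},\quad\text{and }x_2-x_2'\text{ by at most }10^{-3}h.\tag{4.9}$$
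Indeed, the bound on $v_2$ shows that vertical drift changes $\mu$ by at most $C\lambda e^{5K}h^{1/2}$. The exponential growth of the terms in $\mu$ then gives
$$\lambda\int_{t'}^t\mu(s,x_2(s))\,ds\le\big(C_0^{-1}+C\lambda/\Lambda+e^{-K}\big)Hh^{1/2}.$$
As long as the two differences are within twice their assumed bounds, $|x-x'|_z\le10h$. Integrating (4.8) proves (4.9), because $A$, $C_0^{-1}$ and $\lambda/\Lambda$ are small. The errors from (d) and (3.1) are far below $(\delta/H)^2\le h$.

*Improvement of (4.6).* Given $x,x'\in S_l$ at time $t$, define $h$ so that the right side of (4.6) equals $Hh^{1/2}$.

In the first period, the sets have width $O(e^K)$. So we may assume $Hh^{1/2}\le e^{2K}$, and hence $l\ne0$. Let $t'\in[\tau_1,\tau_2]$ be the time at which $|z|h^{1/2}=H/4$. By (4.5),
$$|x_1-x_1'|\le|z||x_2-x_2'|+\delta e^{C\lambda}\quad\text{on }[\tau_1,t'].$$
Apply this at $t$ if $t\le t'$. Otherwise apply it at $t'$ and use (4.9). In both cases, $|x_1-x_1'|\le\frac12Hh^{1/2}$ at time $t$.

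In the second period, apply (4.9) on $[\tau_3,t]$. At $\tau_3$, use the bound from the first period and the seminorm bound $H_2/50$ for the shear. Again $|x_1-x_1'|\le\frac12Hh^{1/2}$. This proves the claim.

We record one consequence. At $\tau_3$, with the shear removed, each of $S_1\cap\{|x_2|\le\delta\}$ and $S_2\cap\{|x_2|\le\delta\}$ has width at most $e^{-70K}$. Their horizontal distance is $e^{O(\lambda)}$. For the latter assertion, take one particle from each set on $x_2=0$ at time $\tau_2$. Their distance is $e^{O(\lambda)}$ by (4.5). Until $\tau_3$ their heights stay much smaller than $\delta$. By (4.8) with $h=\delta$, their distance changes by a bounded factor.

### 4.4. The second cut

Put $\ell=1/|z(t_*)|$ and $\rho=\ell e^{-4W}$. Then $e^{-204K}\le\rho<2\ell\le\delta$. Choose a smooth function $e^{-4W}\le\mathfrak h\le X$ that equals $e^{-4W}$ on $[2\rho,\ell]$ and equals $X$ outside $[\rho,2\ell]$. Its $C^{1/2}$ seminorm can be taken at most $CX\rho^{-1/2}\le H_2/100$.

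Let $J=[-e^K/10,e^K/10]$, and consider the compact convex set
$$\mathcal K=\{\psi\in C(J):\ [\psi]_{C^{1/2}}\le H_2/100,\ |\psi(0)|\le e^{2K}\}.$$
For $\psi\in\mathcal K$, extend $\psi$ by constants and mollify at scale $(\delta/H_2)^2$. Let $g_{i-1}$ be this mollification plus $\mathfrak h$. All the preceding estimates hold uniformly in $\psi$.

Apply (e) on $[\tau_3,\tau_4]$. At time $\tau_3$, the level curve of $Q$ through the origin is a graph $x_1=\Gamma(x_2)$. We claim that, for $y,y'\in J$,
$$|\Gamma(y)-\Gamma(y')|\le\tfrac{H_2}{100}|y-y'|^{1/2}+e^{6K}\min(1,|y|+\delta).\tag{4.10}$$
Take the least $h\ge2|y-y'|$ with $H_2h^{1/2}\ge e^{6K}\min(1,|y|+\delta)$. Let $t$ be the time in the second period at which $|z|h^{1/2}=2H_2$. At that time, the particle starting from $(\Gamma(y),y)$ satisfies $\mu\le H_2h^{1/2}$.

By (e), points of the transported curve within height $h$ of this particle are within horizontal distance $2\nu H_2h^{1/2}$. By (4.9), their positions at $\tau_3$ cover all heights within $h/2$ of $y$, and have horizontal separation at most $(2\nu+10^{-3})H_2h^{1/2}$. This proves (4.10).

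At $\tau_3$, with the shear removed, define
$$x_*=\int\Big(\mathbf 1_{x_1>0}-\min\big(1,(a_1(x_1,0))_+/\delta\big)\Big)\,dx_1.$$
This number lies in the convex hull of $S_1\cap\{x_2=0\}$, so $|x_*|\le Ce^K$. Consider the map
$$\psi\longmapsto\inf_{y'\in J}\Big(\Gamma(y')+\tfrac{H_2}{100}|\cdot-y'|^{1/2}\Big)-x_*.$$
It is continuous, because the smooth flow depends continuously on its datum. By (4.10) it maps $\mathcal K$ into itself. We take a fixed point, given by Schauder's theorem. Then
$$|\psi(y)+x_*-\Gamma(y)|\le e^{6K}\min(1,|y|+\delta).$$

Write $d=x_1-\Gamma(x_2)$. Combining this estimate with the end of §4.3, we have at time $\tau_3$:
$$\begin{aligned}
&d\ge\tfrac12e^{-4W}&&\text{on }\operatorname{supp}\omega,\\
&X/2\le d\le2X&&\text{on }\operatorname{supp}\omega\cap\{x_2\notin[\rho,2\ell]\},\\
&\omega=A&&\text{if }2\rho\le x_2\le\ell\text{ and }2e^{-4W}\le d\le e^{-C\lambda},\\
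&\omega=0&&\text{if }2\rho\le x_2\le\ell\text{ and }d\ge e^{C\lambda}.
\end{aligned}\tag{4.11}$$

### 4.5. The strain of the corner

The mark will be a particle lying on $\{0\}\times[0,Z^{-2}]$ at time $\tau_3$. The following estimate holds for every such particle.

Fix $t\in[\tau_3,\tau_4]$ and use scaled polar coordinates about the mark, with radius $R$. The vorticity lies in $e^{-CK}\le R\le e^{CK}$. Thus the sectors of angle $C\nu$ about the axes contribute at most $CA\nu K$ to the strain.

Outside these sectors, (e) gives
$$|Q-Q(p)|=R|z|e^{O(\lambda)},\qquad|Q'-Q'(p)|=Re^{O(\lambda)},$$
with the signs of the corresponding coordinates. Discard the radii for which $R|z|$ is within a factor $e^{C\lambda}$ of $e^{-4W}$, $1$ or $X$. Also discard those for which $R$ is within that factor of $\rho$ or $\ell$. They contribute at most $CA\lambda$.

By (4.11), on what remains the vorticity equals $A$ in the first quadrant when
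$$e^{-4W}<R|z|<1,\qquad\rho<R<\ell,$$
and vanishes otherwise. This set of radii has logarithmic length
$$(4W-|\log(|z|\ell)|)_+=(4W-2|D-D(t_*)|)_++O(1).$$

Let the physical directions of the coordinate axes be $\theta_1$ and $\frac\pi2+\theta_2$. The strain generated by the sector between them, per unit vorticity and logarithmic length, is
$$-\frac i{2\pi}\int_{\theta_1}^{\pi/2+\theta_2}e^{2i\theta}\,d\theta=\frac{e^{2i\theta_1}+e^{2i\theta_2}}{4\pi}.$$
By (2.4) and assumption 2, we have $|2\theta_1|,|2\theta_2|\le\eta+C/\Lambda$ wherever $|D|\le L/4$. Hence this number is within $C/\Lambda$ of $\mathcal C_\eta$. This proves (4.1) on $[\tau_3,\tau_4]$.

### 4.6. Proof of Lemma 4.1

It remains to treat the other times and to verify the hypotheses of Lemma 3.2 with $k_0=i-1$. Primes refer to the output of the block just constructed.

*Before $\tau_3$.* Trace the mark backwards. With the second shear removed, it stays at $(-X,0)+O(e^{3K})$ on $[\tau_0,\tau_3]$. With the first shear removed, it stays at $(-X,-X)+O(e^{3K})$ on $[0,\tau_0]$.

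By (2.7) and (d), the velocity gradient at the mark, with that shear removed, is at most $e^{Cm}X^{-2}$ until $t_{i-1}$. The completed first shear has zero slope at the mark.

From $t_{i-1}$ to $\tau_3$, with the second shear removed, the vorticity lies in a vertical strip of width $Ce^K$ at distance at least $X/2$ from the mark. It generates a physical gradient at most $Ce^K/X$ there. Thus $|B'-B|\le e^{-8K}$ on $[0,\tau_3]$. Together with (2.5), these bounds place $f'_k$ within $e^{-4K}$ of $f_k$ for $k\le i-1$.

*Choice of the mark.* Let $\Psi$ be the flow from $\tau_3$ back to $\tau_2$, in scaled coordinates. By (2.5), at every candidate mark, $D\Psi$ sends a nearly horizontal unit vector to a nearly horizontal vector of comparable length. Since $\det D\Psi=1$, it follows that
$$\|D\Psi\|\le C(1+|\partial_2\Psi_1|).$$
The function $\Psi_1$ is bounded by $\mathcal R$ on our segment of length $Z^{-2}$. The mean value theorem gives a point where $|\partial_2\Psi_1|\le\mathcal R$. We choose it as the mark. Then $\|E\|\le\mathcal R$ on $[\tau_3,\tau_4]$.

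*After $\tau_4$.* By (a), (e) and (4.11), at time $\tau_4$ the support lies in $\mathbb B_{e^{122K}}\cap\{x_1-p_1\ge e^{-K}\}$. Remove the third shear. While it acts, (d) applies with negligible error. Once it is complete it is linear, and removing it replaces $z$ by $z/(1+\gamma z)$.

At all later times, either $z$ is upright or $|z|\ge e^{-2K}$. So the parameter in the new coordinates has modulus at most $C/\gamma$ on all of $[\tau_4,1]$. By (a), the vertical extent stays below $e^{123K}$, and horizontal speeds stay below $e^{-70K}$. The gap between the mark and the support therefore persists.

By (2.3), the velocity gradient at the mark is at most $e^{3K}/\gamma$, both physically and in the coordinates $(\gamma x_1,x_2)$. This completes (4.1). It also shows that $B'$ is admissible and that $\|P'(t_j')\|\le\mathcal R$ for all $j$.

Now view the new lines at time $\tau_4$, in the coordinates $(\gamma x_1,x_2)$. The line $f'_{i-1}$ is nearly horizontal, and $f'_i$ is nearly vertical. Because of the third shear, every $f'_k$ with $k>i$ is nearly parallel to $(1,-1)$.

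It remains to separate these later lines from each other. Restore the third shear. From $t_{i+1}$ on, the vorticity satisfies $|x_1-p_1|\le e^{123K}$ and $|x_2-p_2|\ge e^{198K}$. Every later line makes an angle at least $ce^{-K}$ with the vertical. By (2.7),
$$E(t)E(t_{i+1})^{-1}=I+O(e^{-10K})\qquad(t\ge t_{i+1}).$$
Thus all lines $f'_k$ with $k\ge i-1$ make mutual angles at least $1/\mathcal R$. When $i=m$, there are no later lines to consider.

Our block has depth $CN$, and its cost is at most $A^2/M$ plus a negligible term. Lemma 3.2 supplies the remaining $m-i+1$ blocks. ∎

## 5. Power loss

The proof has three parts: a choice of parameters, the amplification of the first zigzag, and the assembly of one solution.

### 5.1. Choice of parameters

Fix a small $A_0>0$ and write $m=2n_*+1$. For $0\le n<n_*$, let $j=n_*-n$ be the number of remaining stages. Set $R_{-1}=1$ and
$$K_0=m^{C_1},\quad R_n=C_2\exp\big(\min(n,j)^q\big),\quad K_{n+1}=R_nK_n,\quad\Theta_n=jR_{n-1}R_n,\quad A_n=A_0\Theta_n^{-C_3}.$$
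The absolute constants are chosen large in the order $C_2,C_3,C_1$, and $q=6C_1$. Summing $\log R_n$ gives, for large $m$,
$$K_n\ge m^{10}A_n^{-3},\qquad K_{n_*}/K_n\ge\exp(cj^{q+1}),\qquad\Theta_n\le C_2^2\,j\exp(2(j+1)^q).\tag{5.1}$$

### 5.2. Amplification

**Proposition 5.1.** *For every $M$ and all large odd $m$, there is a block over $0$ with amplitude at most $A_0$, cost at most $C/M$ and depth $C(A_0)K_{n_*}$, whose output satisfies*
$$\|P(t)\|\ge e^{K_{n_*}}\qquad(5/6\le t\le1).$$
*The constant $C(A_0)$ does not depend on $M$.*

*Proof.* By the *length* of an interval in leg $k$ we mean the increment of $\sigma_kD$ over it, as opposed to its duration. Put $\Lambda_0=c_1K_0$ and $\Lambda_{n+1}=c_1K_n$, where $c_1$ is a small absolute constant.

At the start of stage $n$, with $K=K_n$ and $L=C_*K$, we require the following.

- **(I1)** $B$ is a zigzag with $\eta\le\eta_0$ and $|B|\le C(j+1)^4K$.
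- **(I2)** $\big||D(s_k)|-2L\big|\le K$ for $k\ge2n+1$.
- **(I3)** $|B|\ge\Lambda_n$ wherever $|D|\le L$ on a leg $k\ge2n+2$.
- **(I4)** Each leg $k\ge2n+3$ contains an interval $J_k$ on which $|\sigma_kD+100K|\le K/10$.

Initially $J_k$ is the middle third of its leg. Each stage removes a fraction $1/(10j^2)$ from both ends, leaving an interval $J_k'$. So $J_k$ always retains half of its original duration, and at stage $n$ this duration is at least $cj^{-2}$.

Lemma 3.3 provides (I1)–(I4) for $n=0$, with $\eta=\eta_0/2$. Indeed, a suitable $D_*$ exists with $|D_*'|\le Cm^2K_0$ and $|D_*''|\le Cm^4K_0$.

*Rounds.* Write $K'=K_{n+1}$ and $L'=C_*K'$. Divide each component of $J_k\setminus J_k'$ into $\lceil100L'/K\rceil$ equal pieces. Each piece has duration at least $\tau=cj^{-4}/R_n$. We apply Lemma 4.1 with
$$A=A_n,\qquad W=c\tau K,\qquad\Lambda=\Lambda_n/2,\qquad N=Cj^4K'.$$

A *round* on an interval consists of applying the lemma at times $t_*$ whose values of $D$ form a maximal $W$-separated set. It uses at most $CK/W$ applications and changes $D$ by at most $CAK\le W/10$.

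Apart from the errors $\mathcal E$, a round adds an element of $\sigma_k\mathcal C_\eta$ to $B$. The added term has modulus between $cAW$ and $CAW$ on the interval, and at most $CAW$ elsewhere. It vanishes at length more than $4W$ from the interval.

*One stage.* Treat the legs in the order $k=m,m-1,\dots,2n+3$. On leg $k$, first perform about $cK/(AW)$ rounds on all of $J_k$. This makes $|B|\ge2c_1K$ there and adds length at most $K/10$.

Then treat the pieces from the latest to the earliest. On each piece, perform rounds on its middle half until the length of the leg has increased by a prescribed amount, at most $K/10$. The added terms stay inside the piece, by the choice of $W$. At most $CK/(AW\tau)$ rounds are needed, and $|B|$ increases by at most $CK/\tau$.

For $k>2n+3$, use the later pieces to make the length from $J_k'$ to $s_k$ equal to $2L'+100K'$. Then use the earlier pieces to make the whole leg have length $4L'$. For $k=2n+3$, stop when $|D(s_k)|=2L'$. There are enough pieces, and each target is reached within $CAK$.

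*Errors.* The stage uses at most $\Theta_n^C/A$ applications, with $C$ independent of $C_3$. The sum of the errors $\mathcal E$ is therefore at most
$$A\Theta_n^CK\le c\eta_0j^{-2}\Lambda_n,$$
provided $C_3$ is large. The larger errors in (4.1) occur only where $|B|\ge\Lambda$. Hence the stage increases $\eta$ by at most $\eta_0/(10j^2)$. It moves each line by at most $e^{-2K}$. These amounts are summable within the margins provided by Lemma 3.3.

*Hypotheses of Lemma 4.1.* The conditions on $AN$ follow from (5.1) and the choice of $C_3$.

When a piece is treated, the earlier part of its leg has received only the first rounds and the errors. So the piece remains in $|\sigma_kD+100K|\le K$. Every time of legs $k-1$ and $k$ with $|D|\le L/2$ had $|D|\le L$ at the start of the stage. Thus (I3) gives assumption 2.

While leg $k$ is treated, $|D(s_k)|$ increases from about $2L$ to at most about $4L'-2L$. All later legs already have length $4L'$, with total error below $K$. Hence $|D(s_l)|\ge2L-3K$ for $l\ge k-2$. This is assumption 1.

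On each earlier leg, $|B|\ge c_1K_0/2$ wherever $|D|\le m^2$. This holds initially and after every stage that accelerates the leg. Subsequent work on later legs changes $B$ and $D$ there by a total of less than $1$. Assumption 3 follows.

At the end of the stage, (I1) holds, and (I2) and (I4) hold with errors $O(K)\le K'/10$. The two parts of an accelerated leg outside $J_k$ have length at most $3L$. Thus, for $k\ge2n+4$, the region $|D|\le L'$ lies in $J_k$. This gives (I3).

After the last stage, $D\ge C_*K_{n_*}$ to the right of $J_m\subset[2/3,5/6]$. The lower bound on $\|P\|$ follows from (2.6).

*Cost and depth.* The total cost is at most
$$\frac1m+\sum_n\Big(\frac{A_n\Theta_n^C}M+e^{-2K_n}\Big)\le\frac CM.$$
An error $e^{-CN}$ in an output, with $C$ large, has a negligible effect on $D$ and on the lines. So Lemma 2.2 realizes stage $n$ by one block of depth $(\Theta_n/A_0)^CK_n$.

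Glue this block to all the preceding stages at once. Each earlier depth is then multiplied by only a constant per stage. By (5.1), the final depth is at most
$$C^{n_*}\exp(K_0^6)+\sum_nC^{\,j}(\Theta_n/A_0)^CK_n\le C(A_0)K_{n_*}.\qquad∎$$

### 5.3. Proof of Theorems 1 and 2

**From deformation to loss of regularity.** Over the output of Proposition 5.1, take the block with datum $a\vartheta$. Here $\vartheta$ is a fixed bump in $\mathbb B_1\setminus\mathbb B_{1/2}$, and $0<a\le\min(A_0,1/M)$ is small and independent of $m$. By (b) and the transport estimate, its support stays in $P(t)\mathbb B_2$, measured from the mark.

Glue it in by Lemma 2.2, at scale $r=e^{-C(A_0)K_{n_*}}$. Its support then lies in $rP(t)\mathbb B_3$, and there is no other vorticity in $rP(t)\mathbb B_{20}$. Let $\xi$ be the unit vector most contracted by $P(t)$, and put $h=10rP(t)\xi$. Then
$$|h|=10r/\|P(t)\|,\qquad\|\omega(t,\cdot+h)-\omega(t)\|_2\ge c\,a\,r .$$
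The rescaling $\omega\mapsto T^{-1}\omega(t/T)$ now gives the following statement.

> **(★)** Given $T,\alpha>0$, there are $s<1$ and $C$ with this property. For every $\varepsilon>0$ and arbitrarily large $N$, there is a smooth datum supported in $\mathbb B_1$, with
> $$\|\omega_0\|_\infty\le\alpha,\qquad\|\nabla\omega_0\|_2\le\varepsilon,\qquad\|\nabla\omega_0\|_\infty\le e^N,$$
> such that for each $t\in[5T/6,T]$ some $h$ with $e^{-CN}\le|h|\le e^{-N/C}$ satisfies
> $$\|\omega(t,\cdot+h)-\omega(t)\|_2\ge|h|^s.$$

The exponent $s$ does not depend on $\varepsilon$, because $C(A_0)$ does not depend on $M$.

**Assembly.** Let $(T_n)$ list the numbers $(6/5)^l$, $l\in\mathbb Z$, each infinitely often. We construct smooth data inductively, starting from zero. Each datum vanishes near the origin, is invariant under rotation by $\pi/2$, and is odd under reflection in the axes.

At step $n$, take a datum from (★) with $T=T_n$, $\alpha=\epsilon/2$ and $\varepsilon=c\epsilon2^{-n}$. Shrink it by a factor $\varrho^2$, center it at $\varrho(2,1)$, and add its eight symmetric copies to the previous datum. Here $\varrho=e^{-C'N}$. The constant $C'$ is large in terms of $T_n$ and $\alpha$, and $N$ is large in terms of all earlier choices.

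On $[0,T_n]$, the old vorticity stays away from the origin. Its velocity is harmonic there and has zero gradient at the origin, by rotational symmetry. Its gradient near a new copy is therefore $O(\varrho)$. The copies move by $O(\varrho^2)$, and their mutual velocity gradients are $O(\varrho^2)$. On the torus, the smooth correction to the Biot–Savart kernel contributes $O(\varrho^4)$.

After rescaling and removing a translation, each copy thus solves the planar Euler equations with an additional velocity $O(\varrho)$. By Lemma 2.1(i), its trajectories differ from those in (★) by $O(\varrho^c)$. Its vorticity differs by $O(e^{CN}\varrho^c)$, where $c$ and $C$ depend only on $T_n$ and $\alpha$.

Consequently, for each $t\in[5T_n/6,T_n]$ there is $h$ with $0<|h|\le2^{-n}$ such that the full solution satisfies
$$\|\omega(t,\cdot+h)-\omega(t)\|_2\ge2|h|^{s'},\qquad s'=s'(T_n,\alpha)<1.\tag{5.2}$$
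For fixed $n$, these $|h|$ have a positive lower bound. By continuous dependence, we may take all later additions so small in $L^2$ that (5.2) persists in the limit, without the factor $2$.

The supports of the added pieces are disjoint and accumulate only at the origin. The limiting datum therefore has all the properties required in Theorem 1.

Fix $t>0$. It belongs to $[5T_n/6,T_n]$ for infinitely many $n$ with the same value of $T_n$. So
$$\|\omega(t,\cdot+h)-\omega(t)\|_2\ge|h|^{s'}$$
along a sequence $h\to0$, with one exponent $s'<1$. This excludes $\omega(t)\in H^s$ for $s'<s\le1$. A bounded $W^{1,p}$ function with $p\le2$ has $L^2$ increments $O(|h|^{p/2})$. Hence $\omega(t)\notin W^{1,p}$ for $\max(1,2s')<p\le2$. Theorem 1 follows.

For Theorem 2, take $\alpha=1/n$ at step $n$. The limiting datum is then continuous. The exponent $s'<1$ now depends on $n$, but it is fixed before $N$ is chosen. Taking $N$ large ensures that $|h|^{s'-1}\ge n\,\varphi(|h|)$ in (5.2). This proves Theorem 2. ∎
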